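\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Convolution with rough surface measures on the motion group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We remove the convexity assumption from the $L^p$ improving theorem of
Brandolini, Gigante, Thangavelu and Travaglini on the motion group, and we
extend the theorem to $\mathcal C^1$ submanifolds of higher codimension. For the
rigid motions of one $d$-dimensional Lipschitz graph we obtain the endpoint
estimate of the $d$-plane transform when the Lipschitz constant is less than
$1$. The number $1$ cannot be increased, in any dimension or codimension.
\end{abstract}

\section{Introduction}

Integration over the affine $d$-planes of $\R^n$ maps $L^{(n+1)/(d+1)}$ into
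$L^{n+1}$ (see \cite{OS}, \cite{D}, \cite{C}). It is natural to ask what
survives when the planes are replaced by the congruent copies of another
surface. Ricci and Travaglini \cite{RT} gave the answer for convex plane curves,
and their result was generalized in \cite{BGT}. Throughout the paper
\[
1\le d\le n-1,\qquad m=n-d,\qquad p_m=\frac{n+m}{n},\qquad
q_m=p_m'=\frac{n+m}{m},
\]
and $\gamma_k$ is the image of a measure $\gamma$ under $k\in SO(n)$.

\begin{theorem}[\cite{BGT}]\label{old1}
Let $\gamma$ be the surface measure of a compact convex hypersurface ($m=1$), or
a smooth compactly supported density on a smooth $d$-dimensional surface. Then
\[
Sf(x,k)=(f*\gamma_k)(x)
\]
defines a bounded operator from $L^{p_m}(\R^n)$ to $L^{q_m}(\R^n\times SO(n))$.
\end{theorem}

The pairs $g=(x,k)$ act on $\R^n$ by $gy=x+ky$ and form the motion group $M_n$.
Its Haar measure $dx\,dk$ is bi-invariant; we normalize $dk$ to have mass one. A
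finite measure $\mu$ on $M_n$ gives the convolution operator
\[
TF(x,k)=(F*\mu)(x,k)=\int_{M_n}F(x-kh^{-1}y,\,kh^{-1})\,d\mu(y,h).
\]
The choice $d\mu=d\gamma_h(y)\,dh$ leads back to $S$, since then
\begin{equation}\label{ST}
TF=Sf,\qquad f(x)=\int_{SO(n)}F(x,k)\,dk .
\end{equation}
Brandolini, Gigante, Thangavelu and Travaglini allowed the shape of the surface
to change with the rotation.

\begin{theorem}[\cite{BGTT}]\label{old2}
Let $Y\subset M_n$ be a $\mathcal C^1$ hypersurface with local equations
$\Phi(x,k)=0$, $\nabla_x\Phi\ne0$, all of whose sections $\{x:(x,k)\in Y\}$ are
convex hypersurfaces. If $\mu$ is the surface measure of $Y$ times a
$\mathcal C^1$ cutoff, then $T:L^{(n+1)/n}(M_n)\to L^{n+1}(M_n)$ is bounded.
\end{theorem}

Both theorems are deduced from the average decay
\begin{equation}\label{decay}
\int_{S^{n-1}}|\widehat\gamma(\rho\omega)|^2\,d\omega\le c\rho^{-d},
\end{equation}
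which in the convex case goes back to \cite{P} and \cite{BHI}. Average decay is
also the hypothesis of the recent Sobolev estimates for $S$ in \cite{CPS}.
Without convexity it requires smoothness. The form of (\ref{decay}) for
characteristic functions of domains was proved in \cite{BHI} for
$\mathcal C^{1,1/2}$ boundaries. Iosevich, Merlo and Mourgoglou \cite{IMM} have
shown that it holds for $\mathcal C^{1,1/4}$ boundaries and can fail for
$\mathcal C^{1,s}$ boundaries whenever $s<1/4$.

We show that $L^p$ improving persists well below this threshold. In Section 2 we
prove Theorem \ref{old2} with the convexity assumption deleted, and in every
codimension $m\le n-1$. The point is that the frequencies at which
(\ref{decay}) may fail contribute an operator which is dominated by a small
multiple of $T$ itself. In Section 3 we find where the phenomenon stops. For a
Lipschitz graph with constant $L<1$ the operator $S$ maps $L^{(n+1)/(d+1)}$ into
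$L^{n+1}$, while for every $L>1$ there is a counterexample. When $m\ge2$ this
improves the exponents of Theorem \ref{old1} even for smooth surfaces; that they
are not sharp for a line segment was observed in \cite{BGT}.

We write $x=(x',x'')\in\R^d\times\R^m$ and
$\widehat f(\xi)=\int e^{-i\xi\cdot x}f(x)\,dx$. The measure $d\omega$ is
normalized. For a function $\psi$ on $\R^n$ we put $\psi_R(x)=R^n\psi(Rx)$.

\section{Main result}

Let $\mathcal T_m$ be the closed triangle with vertices $(0,0)$, $(1,1)$ and
$(1/p_m,1/q_m)$.

\begin{theorem}\label{main}
Let $Y$ be a $\mathcal C^1$ submanifold of $M_n$ of codimension $m\le n-1$, with
local equations $\Phi(x,k)=0$, where $\Phi$ takes values in $\R^m$ and $D_x\Phi$
has rank $m$. Let $\sigma$ be its surface measure, let $\chi$ be a bounded Borel
function vanishing outside a compact subset of $Y$, and let $\mu=\chi\sigma$.
Then
\[
\|F*\mu\|_{L^q(M_n)}\le c\,\|F\|_{L^p(M_n)}\qquad
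\text{whenever }(1/p,1/q)\in\mathcal T_m .
\]
In particular, for $m=1$ this holds with $p=(n+1)/n$ and $q=n+1$.
\end{theorem}

We shall prove a stronger statement, in which no continuity in the rotation is
assumed. An \emph{$L$-family} consists of Borel maps
\[
b:SO(n)\to\R^n,\qquad r:SO(n)\to SO(n),\qquad \phi:\R^d\times SO(n)\to\R^m,
\]
such that each $\phi(\cdot,h)$ has Lipschitz constant at most $L$. Let
$\gamma^h[w]$ be the image of $w(t)\,dt$ under $t\mapsto(t,\phi(t,h))$, and put
$\gamma^h=\gamma^h[a]$ with $a(t)=e^{-|t|}$. The measure of the family is given
by
\[
\int_{M_n}F\,d\mu=\int_{SO(n)}\int_{\R^n}F(b(h)+r(h)y,\,h)\,d\gamma^h(y)\,dh .
\]

\begin{theorem}\label{small}
There are $L_n>0$ and $c_n$ such that, for every $L_n$-family,
\[
\|F*\mu\|_{L^{q_m}(M_n)}\le c_n\|F\|_{L^{p_m}(M_n)} .
\]
\end{theorem}

\textit{Proof of Theorem \ref{main}.} Since $\mu$ is finite, it is enough by
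interpolation to treat $(p_m,q_m)$. Given $(x_0,k_0)\in Y$, choose $r\in SO(n)$
carrying $\R^d\times\{0\}$ onto $\ker D_x\Phi(x_0,k_0)$. By the implicit
function theorem a neighbourhood of this point in $Y$ is parametrized by
\[
(t,h)\longmapsto\bigl(x_0+r(t,\phi(t,h)),\,h\bigr),\qquad |t|\le\eta,\ h\in V,
\]
with $\phi\in\mathcal C^1$ and $D_t\phi(0,k_0)=0$. After shrinking $\eta$ and
$V$ we have $\|D_t\phi\|\le L_n$, and $\sigma$ has bounded density with respect
to $dt\,dh$. Extend $\phi$ to $t\in\R^d$ by composing with the nearest point
projection onto $\{|t|\le\eta\}$, and set $\phi=0$ for $h\notin V$. This is an
$L_n$-family. By compactness $|\mu|$ is dominated by a multiple of a finite sum
of measures of such families, and Theorem \ref{small} applies.

\medskip

\textit{Proof of Theorem \ref{small}.} For a Borel family $\kappa=(\kappa^h)$ of
measures or functions on $\R^n$ let
\[
T[\kappa]F(x,k)=\int_{SO(n)}\int_{\R^n}
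F\bigl(x-kh^{-1}(b(h)+r(h)y),\,kh^{-1}\bigr)\,d\kappa^h(y)\,dh ,
\]
so that $T=T[\gamma]$. For $\psi$ defined on $\R^n$, the symbol $\psi*F$ means
convolution in the $x$ variable. If $\psi$ is radial, then
\begin{equation}\label{commute}
T[\psi*\kappa]F=T[\kappa](\psi*F)=\psi*T[\kappa]F .
\end{equation}
Let $\Psi$ be the multiple of $(1+|x|)^{-n-1}$ with integral one. Integration in
$t$ gives
\begin{equation}\label{size}
\Psi_R*\gamma^h\le cR^m .
\end{equation}
We need three lemmas. The first is a form of the interpolation argument of
\cite{RT} and \cite{BGTT}. The second is the easy half of (\ref{decay}), as in
\cite{BHI} and \cite[Proposition 1]{BGT}. The third replaces the other half.

\begin{lemma}\label{interp}
Suppose that the $\kappa^h$ are functions, bounded in $L^2(\R^n)$, such that
$|\kappa^h|\le A$ and $\int|\widehat{\kappa^h}(\rho\omega)|^2d\omega\le B^2$ for
every $h$ and almost every $\rho>0$. Then
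$\|T[\kappa]\|_{q'\to q}\le A^{1-2/q}B^{2/q}$ for $2\le q\le\infty$.
\end{lemma}

\textit{Proof of the Lemma.} The case $q=\infty$ is clear. Taking the Fourier
transform in $x$ and using the Cauchy--Schwarz inequality in $h$, we get
\[
|\widehat{T[\kappa]F}(\xi,k)|^2\le\int_{SO(n)}|\widehat F(\xi,l)|^2dl
\int_{SO(n)}|\widehat{\kappa^h}(r(h)^{-1}hk^{-1}\xi)|^2dh .
\]
The integral in $k$ of the last factor is at most $B^2$. Plancherel's theorem
gives the case $q=2$, and the Riesz--Thorin theorem gives the others.

\begin{lemma}\label{cone}
If $\lambda L<1$, then
\[
\int_{\{|\omega'|\le\lambda|\omega''|\}}|\widehat{\gamma^h}(\rho\omega)|^2
d\omega\le c(n,\lambda,L)\,\rho^{-d}.
\]
\end{lemma}

\textit{Proof of the Lemma.} Take $\lambda_1>\lambda$ with $\lambda_1L<1$. Let
$\theta\ge0$ be smooth on $S^{n-1}$, equal to $1$ on the domain of integration
and supported where $|\omega'|\le\lambda_1|\omega''|$. A chord $z$ of the graph
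satisfies $|z''|\le L|z'|$. Hence the critical points $\pm z/|z|$ of
$\omega\mapsto\omega\cdot z$ stay at a fixed distance from the support of
$\theta$, and integration by parts gives
$|\int e^{-i\rho\omega\cdot z}\theta\,d\omega|\le c(1+\rho|z|)^{-d-1}$.
Therefore
\[
\int|\widehat{\gamma^h}(\rho\omega)|^2\theta(\omega)\,d\omega\le
c\iint\frac{a(s)a(t)}{(1+\rho|s-t|)^{d+1}}\,ds\,dt\le c\rho^{-d}.
\]

Fix a radial $\zeta$ with $\widehat\zeta$ smooth, equal to $1$ for $|\xi|\le1$
and to $0$ for $|\xi|\ge2$. Put $\psi=\zeta-\zeta_{1/2}$, so that
$\widehat\psi$ is supported in $1/2\le|\xi|\le2$.

\begin{lemma}\label{split}
If $L\le1/4$ and $R\ge1$, then $\psi_R*\gamma^h=\kappa_1^h+\kappa_2^h$, where
\[
\|T[\kappa_1]\|_{p_m\to q_m}\le c_1,\qquad
|\kappa_2^h|\le c_1(L+R^{-1})\,\Psi_R*\gamma^h,
\]
and $c_1$ depends only on $n$.
\end{lemma}

\textit{Proof of the Lemma.} Let $0\le\beta\le1$ be smooth away from the origin
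and homogeneous of degree zero, with $\beta=0$ for $|\xi'|\le|\xi''|$ and
$\beta=1$ for $|\xi'|\ge2|\xi''|$. Set
\[
\widehat{\kappa_1^h}=(1-\beta)\,\widehat\psi(\cdot/R)\,\widehat{\gamma^h},\qquad
\widehat{\kappa_2^h}=\beta\,\widehat\psi(\cdot/R)\,\widehat{\gamma^h}.
\]
Schwartz functions are dominated by multiples of $\Psi$. So (\ref{size}) and
Lemma \ref{cone} allow us to apply Lemma \ref{interp} to $\kappa_1$ with
$A=cR^m$ and $B=cR^{-d/2}$. As $m(1-2/q_m)=d/q_m$, the powers of $R$ cancel.

For $\kappa_2$ we integrate by parts once. The function
$a(t)e^{-i\xi''\cdot\phi(t,h)}$ is Lipschitz in $t$ and decays exponentially,
hence for $\xi'\neq0$
\[
\widehat{\gamma^h}(\xi)=
-i\sum_{j}\frac{\xi'_j}{|\xi'|^2}\,\widehat{\gamma^h[\partial_ja]}(\xi)
-\sum_{j,l}\frac{\xi_j'\xi_l''}{|\xi'|^2}\,
\widehat{\gamma^h[a\,\partial_j\phi_l]}(\xi).
\]
The functions $\beta\widehat\psi\,\xi_j'/|\xi'|^2$ and
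$\beta\widehat\psi\,\xi_j'\xi_l''/|\xi'|^2$ belong to $\mathcal C_c^\infty$.
Thus $\kappa_2^h$ is a finite sum of terms
$R^{-1}\varphi_R*\gamma^h[\partial_ja]$ and
$\varphi_R*\gamma^h[a\,\partial_j\phi_l]$, with fixed Schwartz functions
$\varphi$. Since $|\partial_ja|\le a$ and $|\partial_j\phi_l|\le L$, the Lemma
follows.

\medskip

We return to Theorem \ref{small}. Write $p=p_m$, $q=q_m$, and let $L\le1/4$. Put
$T_NF=T(\Psi_N*F)$ and $A_N=\|T_N\|_{p\to q}$. By (\ref{commute}), (\ref{size})
and Lemma \ref{interp}, $A_N$ is finite.

Let $R_j=2^jR_0$, with $R_0\ge1$ to be chosen. Let $\Delta_0F=\zeta_{R_0}*F$ and
$\Delta_jF=\psi_{R_j}*F$ for $j\ge1$. Lemma \ref{interp} gives
$\|T_N\Delta_0\|_{p\to q}\le c(n,R_0)$. For $j\ge1$, Lemma \ref{split} and
(\ref{commute}) give the pointwise inequality
\[
|T_N\Delta_jF|\le|T[\kappa_1](\Psi_N*F)|+
c_1(L+R_0^{-1})\,T_N(\Psi_{R_j}*|F|),
\]
so that $\|T_N\Delta_j\|_{p\to q}\le c_1+c_1(L+R_0^{-1})A_N$.

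Since $1<p<2<q<\infty$, the Littlewood--Paley inequalities in $x$ and
Minkowski's inequality yield
\[
\|G\|_q\le c\Bigl(\sum_j\|\Delta_jG\|_q^2\Bigr)^{1/2},\qquad
\Bigl(\sum_j\|\Delta_jF\|_p^2\Bigr)^{1/2}\le c\|F\|_p .
\]
By dilation the constants do not depend on $R_0$. Moreover
\[
\Delta_jT_NF=T_N\Delta_j(\Delta_{j-1}+\Delta_j+\Delta_{j+1})F,
\]
with $\Delta_{-1}=0$. Hence, for some $c_2$ depending only on $n$,
\[
A_N\le c_2\sup_j\|T_N\Delta_j\|_{p\to q}\le
c_2\bigl(c(n,R_0)+c_1\bigr)+c_1c_2(L+R_0^{-1})A_N .
\]
Choose $L_n=R_0^{-1}=\min\{1/4,\,1/(4c_1c_2)\}$. For $L\le L_n$ the last term is
at most $A_N/2$, and so $A_N\le c_n$ for all $N$. If $F\in\mathcal C_c(M_n)$,
then $T_NF\to TF$ pointwise, and Fatou's lemma completes the proof.

\section{Lipschitz surfaces}

The argument above does not say how large $L$ may be. For the rotations of a
fixed graph a different method gives the exact threshold, together with better
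exponents when $m\ge2$.

\begin{theorem}\label{lip}
Let $\phi:\R^d\to\R^m$ have Lipschitz constant at most $L$. Let $D\subset\R^d$
be compact, and let $\gamma$ be the image of Lebesgue measure on $D$ under
$t\mapsto(t,\phi(t))$.

(i) If $L<1$, then
\begin{equation}\label{endpoint}
\|Sf\|_{L^{n+1}(M_n)}\le c(n,L)\,|D|^{1/(n+1)}\,\|f\|_{L^{(n+1)/(d+1)}(\R^n)} .
\end{equation}

(ii) For every $L>1$ there are $\phi$ and $D$ such that $S$ is unbounded from
$L^p$ to $L^q$ for all $(p,q)$ in a neighbourhood of
$\bigl(\frac{n+1}{d+1},\,n+1\bigr)$.
\end{theorem}

The proof of (i) uses $(d+1)$-linear forms weighted by volumes of simplices, as
in \cite{D} and \cite{C}; see also \cite{G}. The new difficulty is that a
simplex inscribed in the graph may be very steep. We avoid such simplices by
choosing consecutive edges almost orthogonal for an indefinite quadratic form.
Part (ii) adapts the train track example from the distance set problem
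(\cite{KT}, \cite{GIOW}).

\medskip

\textit{Proof of (i).} Let $\Gamma$ be the graph of $\phi$ and $\Gamma_D$ the
part over $D$. After a reflection in the origin we may write
$Sf(g)=\int f(gy)\,d\gamma(y)$. All constants depend only on $n$ and $L$. Put
\[
Q(x,y)=x'\cdot y'-x''\cdot y'',\qquad Q(x)=Q(x,x).
\]
Fix $L<L_1<1$ and let $C=\{z:|z''|\le L_1|z'|\}$. Then $Q(z)\ge c_0|z|^2$ on $C$,
for some $c_0>0$. For a small $\eta>0$ let
\[
U_j=\{k\in SO(n):\|k-\mathrm{Id}\|<(d+1-j)\eta\}\quad(0\le j\le d),\qquad
\Omega=\R^n\times U_d .
\]
Finitely many left translates of $\Omega$ by rotations cover $M_n$, so it
suffices to estimate $Sf$ on $\Omega$. We take $\eta$ so small that for
$g\in\Omega$ every chord of $\Sigma=g\Gamma$ lies in $C$.

We build a finite tree whose nodes are sequences $v=(v_1,\dots,v_j)$,
$0\le j\le d$, starting from the empty sequence. Given $v$, let
\[
\Pi_j=\{x:Q(x,v_1)=\dots=Q(x,v_j)=0\},\qquad\Pi_0=\R^n .
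\]
If $j<d$, the set of unit vectors in $C\cap\Pi_j$ is compact, and it is nonempty
because it meets $\R^d\times\{0\}$. Let $\varepsilon=c_0/(4d)$, and choose a
finite subset such that the open cones
\[
V(v_{j+1})=\{z\ne0:\ |\,z/|z|-v_{j+1}|<\varepsilon\}
\]
around its elements $v_{j+1}$ cover it. These vectors give the children of $v$.
A node of length $d$ is called a \emph{branch}. Branches have the following two
properties.

(a) If $z_i\in V(v_i)$ for $1\le i\le d$, then $Q$ is positive definite on the
span of the $z_i$, and $|z_1\wedge\dots\wedge z_d|\ge c\prod|z_i|$. Indeed, the
entries of the $Q$-Gram matrix of the vectors $z_i/|z_i|$ are within
$2\varepsilon$ of those of $\mathrm{diag}(Q(v_i))$. So this matrix is at least
$(c_0/2)\mathrm{Id}$, and the Euclidean Gram matrix dominates it.

(b) The map $s(x)=(Q(x,v_i))_{i\le d}$ is a bi-Lipschitz bijection from $\Sigma$
onto $\R^d$, uniformly in $g\in\Omega$. Indeed, $Q$ is negative definite on
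$\Pi_d$, so that $c_0|z|^2\le Q(z)\le|s(z)|^2/c_0$ for $z\in C$. The image is
closed, and it is open by invariance of domain.

Let $P$ be a translate of $\Pi_j$. Integrals over subsets of $\Sigma\cap P$ are
taken with respect to $(d-j)$-dimensional Hausdorff measure. By (b) this measure
is comparable to $ds_{j+1}\cdots ds_d$, so Fubini's theorem holds up to
constants for the slices $P_r=P\cap\{s_{j+1}=r\}$.

Fix a positive continuous function $u$ on $\R^n$ with $u(x)=O(e^{-|x|})$, and
write $u(P)$ for its Lebesgue integral over the whole of $P$. Then
$\int u(P_r)\,dr\le c\,u(P)$. Along a branch define
\[
K_i(x,y)=\frac{u(y)\,|x-y|^m\,1_{V(v_i)}(x-y)}{u(x+\Pi_{i-1})},\qquad 1\le i\le d.
\]
For a node $v$ of length $j$ and a bounded Borel set $A\subset\Sigma\cap P$ put
\[
I_v(A)=\sum\int u(x_j)\prod_{i=j+1}^dK_i(x_{i-1},x_i)\,dx_d\cdots dx_j .
\]
Here the sum runs over the branches extending $v$, the point $x_j$ ranges over
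$A$, and $x_i$ ranges over $A\cap(x_{i-1}+\Pi_{i-1})$ for $i>j$. We shall derive
(\ref{endpoint}) from the next two lemmas.

\begin{lemma}\label{chain}
With $\ell=d-j$ we have
\[
\Bigl(\int_Au^{(\ell+1)/(\ell+m+1)}\Bigr)^{\ell+m+1}\le c\,u(P)^{\ell}\,I_v(A).
\]
\end{lemma}

\textit{Proof of the Lemma.} We argue by induction on $\ell$. If $\ell=0$, then
$A$ has at most one point and equality holds with $c=1$. Let $\ell\ge1$, and
assume that $M=\int_Au>0$. For each child $v^+=(v,v_{j+1})$ set
\[
w_{v^+}(y)=\int_Au(x)\,|x-y|^m\,1_{V(v_{j+1})}(x-y)\,dx .
\]
Suppose that $w_{v^+}\ge\theta$ on a Borel set $B\subset A$, and put
$h(r)=\int_{B\cap P_r}u^{\ell/(\ell+m)}$. In the definition of $I_v(A)$ we
integrate first in $x_j$, and we restrict the other points to $B$. The inductive
hypothesis gives
\[
I_v(A)\ge\frac{c\,\theta}{u(P)}\int I_{v^+}(B\cap P_r)\,dr\ge
\frac{c\,\theta}{u(P)}\int h(r)^{\ell+m}u(P_r)^{1-\ell}\,dr .
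\]
The function $h$ vanishes outside an interval of length $\operatorname{diam}B$.
By H\"older's inequality,
\[
\Bigl(\int h\Bigr)^{\ell+m}\le(\operatorname{diam}B)^m
\Bigl(\int u(P_r)\,dr\Bigr)^{\ell-1}\int h(r)^{\ell+m}u(P_r)^{1-\ell}\,dr .
\]
Consequently
\begin{equation}\label{slice}
\theta\Bigl(\int_Bu^{\ell/(\ell+m)}\Bigr)^{\ell+m}\le
c\,(\operatorname{diam}B)^m\,u(P)^\ell\,I_v(A).
\end{equation}

Let $X$ be a random point of $A$ with density $u/M$. Let $\bar x$ be its mean
and $\rho=\|X-\bar x\|_{L^m}$, which is positive because $X$ has no atoms. For
every $y$, Jensen's inequality gives $|y-\bar x|\le\|X-y\|_{L^m}$, and therefore
$\rho\le2\|X-y\|_{L^m}$. The chords of $A$ lie in $C\cap\Pi_j$, so for $y\in A$
\[
\sum_{v^+}w_{v^+}(y)\ge M\|X-y\|_{L^m}^m\ge3^{-m}M(\rho+|y-\bar x|)^m .
\]
For $i\ge0$ let $A_i=\{y\in A:2^i\rho\le\rho+|y-\bar x|<2^{i+1}\rho\}$. Then
$\operatorname{diam}A_i\le2^{i+2}\rho$, and $\int_{A_i}u\le c2^{-im}M$ by
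Chebyshev's inequality. Each $A_i$ is the union of boundedly many sets $B$, on
each of which one of the $w_{v^+}$ is at least $\theta=cM(2^i\rho)^m$. For such
a set, H\"older's inequality and (\ref{slice}) give
\begin{align*}
\Bigl(\int_Bu^{(\ell+1)/(\ell+m+1)}\Bigr)^{\ell+m+1}
&\le\Bigl(\int_Bu\Bigr)\Bigl(\int_Bu^{\ell/(\ell+m)}\Bigr)^{\ell+m}\\
&\le c\,2^{-im}u(P)^\ell I_v(A).
\end{align*}
We take roots and sum over $B$ and $i$. This proves the Lemma.

\begin{lemma}\label{motions}
Let $N_\delta$ be the open $\delta$-neighbourhood of $\Gamma_D$. Suppose that
the vectors $x_i-x_0$, $1\le i\le d$, span a $d$-dimensional space $H$ on which
$Q\ge0$, and let $\mathcal V=|(x_1-x_0)\wedge\dots\wedge(x_d-x_0)|$. If $\eta$
is small enough, depending only on $n$ and $L$, then
\[
|\{g\in\Omega:\ x_0,\dots,x_d\in gN_\delta\}|\le
c\,|N_\delta|\,\delta^{md}\,\mathcal V^{-m}.
\]
\end{lemma}

\textit{Proof of the Lemma.} Inversion preserves $\Omega$ and the Haar measure,
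so we have to estimate $|E_d|$, where
\[
E_j=\{g\in\R^n\times U_j:\ gx_0,\dots,gx_j\in N_\delta\}.
\]
Clearly $|E_0|\le|N_\delta|$. Let $a_j$ be the component of $x_j-x_0$ which is
orthogonal, in the Euclidean sense, to all $x_i-x_0$ with $i<j$. Since
$\mathcal V=\prod|a_j|$, it is enough to prove that
$|E_j|\le c(\delta/|a_j|)^m|E_{j-1}|$.

The space $H$ is the graph of a linear contraction $\R^d\to\R^m$. Hence
$|\tau''|\ge|\tau'|$ on its Euclidean orthogonal complement $H^\perp$. For
$\tau\in H^\perp$ with $|\tau|<\eta$, let $R_\tau\in M_n$ be the rotation about
$x_0$ which turns $a_j$ towards $\tau$ through the angle $|\tau|$ and is trivial
in the directions orthogonal to both. It fixes $x_0,\dots,x_{j-1}$. So
$gR_\tau\in E_j$ implies $g\in E_{j-1}$. Moreover
\[
R_\tau x_j=x_j+(\cos|\tau|-1)a_j+|a_j|\frac{\sin|\tau|}{|\tau|}\,\tau .
\]
For $g\in E_{j-1}$ it follows that
\[
z=gR_\tau x_j-gR_{\tilde\tau}x_j=
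|a_j|\bigl(\tau-\tilde\tau+O(\eta|\tau-\tilde\tau|)\bigr).
\]
Because $L<1$, for small $\eta$ this gives
$|z''|-L|z'|\ge c|a_j||\tau-\tilde\tau|$. On the other hand, the difference $z$
of two points of $N_\delta$ satisfies $|z''|-L|z'|\le4\delta$. Thus the set of
$\tau$ with $gR_\tau\in E_j$ has diameter at most $c\delta/|a_j|$. By the right
invariance of $dg$,
\[
c\,\eta^m|E_j|=\int_{M_n}\int_{|\tau|<\eta}1_{E_j}(gR_\tau)\,d\tau\,dg\le
c'(\delta/|a_j|)^m|E_{j-1}|,
\]
and the Lemma is proved.

\medskip

We now finish the proof of (i). Given $f\in\mathcal C_c(\R^n)$ and $\theta>0$,
take $u=|f|^{(n+1)/(d+1)}+\theta e^{-|x|}$. Lemma \ref{chain} with $j=0$ gives
\begin{equation}\label{pointwise}
|Sf(g)|^{n+1}\le c\,\|u\|_1^d\,I_\emptyset(g\Gamma_D),\qquad g\in\Omega .
\end{equation}
Fix a branch. Let $\mathcal X$ be the vector space of all $(x_0,\dots,x_d)$ with
$x_i-x_{i-1}\in\Pi_{i-1}$, with its iterated Lebesgue measure. The function
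$W=u(x_0)\prod_iK_i(x_{i-1},x_i)$ is nonnegative and lower semicontinuous on
$\mathcal X$. Put
\[
J_\delta(g)=\delta^{-m(d+1)}\int_{\mathcal X}W\prod_{i=0}^d1_{gN_\delta}(x_i).
\]
By (b) we can write uniquely $x_i=y_i+\tau_i$, with $y_i\in\Sigma$ and
$\tau_i\in\Pi_d$. The equations of $\mathcal X$ involve only the coordinates
$s(x_i)=s(y_i)$, and they leave the $\tau_i$ free. Restrict the integral to
$y_i\in g\Gamma_D$ and $|\tau_i|<\delta$. Lower semicontinuity and Fatou's lemma
then show that the contribution of our branch to $I_\emptyset(g\Gamma_D)$ is at
most $c\liminf_{\delta\to0}J_\delta(g)$.

By (a), Lemma \ref{motions} applies wherever $W\neq0$, and there
$\mathcal V\ge c\prod|x_{i-1}-x_i|$. Integrating successively in
$x_d,\dots,x_0$, we obtain
\[
\int_\Omega J_\delta\,dg\le c\,\delta^{-m}|N_\delta|
\int_{\mathcal X}u(x_0)\prod_{i=1}^d\frac{u(x_i)}{u(x_{i-1}+\Pi_{i-1})}
=c\,\delta^{-m}|N_\delta|\,\|u\|_1 .
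\]
Since $D$ is compact, $\limsup_{\delta\to0}\delta^{-m}|N_\delta|\le c|D|$.
Summing over the branches, and using (\ref{pointwise}) and Fatou's lemma, we
find
\[
\int_\Omega|Sf|^{n+1}dg\le c\,|D|\,\|u\|_1^{d+1}.
\]
Letting $\theta\to0$ gives (\ref{endpoint}).

\medskip

\textit{Proof of (ii).} Again we write $Sf(g)=\int f(gy)\,d\gamma(y)$. Put
$\alpha=(L-1)/(L+1)$. Let $\vartheta$ be the continuous $1$-periodic function
with $\vartheta(0)=0$ and with slope $-2$ on $[0,\alpha]$ and $L-1$ on
$[\alpha,1]$. For a small $w>0$ with $1/w\in\mathbb N$, consider
\[
\phi_w(t)=\bigl(t_1+w\vartheta(t_1/w)\bigr)e_n,\qquad D=[0,1]^d .
\]
Its slopes are $-1$ and $L$. Let $v=(e_1+e_n)/\sqrt2$ and
$v^*=(e_1-e_n)/\sqrt2$. Every point $y$ of the graph satisfies
$y\cdot v^*=O(w)$. On the parts with slope $-1$, which we call teeth, we also
have $y\cdot v\in\sqrt2\,w\mathbb Z$. For a large constant $c_3$ let $E$ be the
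set of $x$ such that
\[
|x\cdot v|\le c_3,\qquad
\operatorname{dist}(x\cdot v,\sqrt2\,w\mathbb Z)\le c_3w^2,\qquad
|x-(x\cdot v)v|\le c_3w .
\]
Then $|E|\le cw^n$. Consider the motions $gy=k(y-z)$ such that
$|k^{-1}v-v|\le w$ and
\begin{gather*}
|z\cdot v|\le1,\qquad\operatorname{dist}(z\cdot v,\sqrt2\,w\mathbb Z)\le w^2,
\qquad|z\cdot v^*|\le w,\\
0\le z_i\le1\quad(2\le i\le d),\qquad|z_i|\le w\quad(d<i<n).
\end{gather*}
They form a set of measure at least $cw^{n-1}w^{m+1}$.

Fix one of these motions, and let $y$ be a point of a tooth with
$|y_i-z_i|\le w$ for $2\le i\le d$. Such points have $\gamma$-measure at least
$cw^{d-1}$. We can write $y-z=\lambda v+\xi$, where $\xi\perp v$, $|\xi|\le cw$,
$|\lambda|\le3$, and $\lambda$ is within $w^2$ of $\sqrt2\,w\mathbb Z$. Hence
$gy=\lambda v+O(w)$, and
\[
gy\cdot v=\lambda\bigl(1-\tfrac12|k^{-1}v-v|^2\bigr)+\xi\cdot(k^{-1}v-v)
=\lambda+O(w^2).
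\]
So $gy\in E$, and therefore
\[
\|S1_E\|_q\,/\,\|1_E\|_p\ge c\,w^{\,d-1+(n+m)/q-n/p}.
\]
At $(p,q)=(\frac{n+1}{d+1},n+1)$ the exponent equals $-1/(n+1)$, so it is
negative in a neighbourhood of this point.

To obtain a single graph, let $w_i=2^{-i^2}$ and
$\phi(t)=(t_1+\Theta(t_1))e_n$, where
\[
\Theta(t_1)=2^{-i}w_i\,\vartheta(2^it_1/w_i)\quad\text{on }[2^{-i},2^{1-i}],\
i\ge1,
\]
and $\Theta=0$ elsewhere. This function is $L$-Lipschitz. Its graph over
$[0,1]^d$ contains a translate of the graph of $\phi_{w_i}$ dilated by $2^{-i}$.
Translating the graph does not change the norm of $S$, and the dilation
multiplies it by $2^{-i(d+n/q-n/p)}$. Letting $i\to\infty$ proves (ii).

\medskip

In the plane the same threshold governs arbitrary families, at least away from
the boundary of $\mathcal T_1$.

\begin{theorem}\label{plane}
Let $n=2$ and $L<1$. For every $L$-family, $T$ is bounded from $L^p(M_2)$ to
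$L^q(M_2)$ whenever $(1/p,1/q)$ is an interior point of $\mathcal T_1$. For
every $L>1$ this statement is false.
\end{theorem}

\textit{Proof.} The second assertion follows from (\ref{ST}) and Theorem
\ref{lip}(ii). For the first it suffices to treat $p=q'$ with $2<q<3$. By Lemma
\ref{interp} the low frequencies are harmless, so we need only show that
$\|T[\psi_R*\gamma]\|_{q'\to q}$ decays like a power of $R\ge2$. We use the
relation between circular means and distance measures (\cite{M}, \cite{Liu}).

Fix $\lambda>1$ with $\lambda L<1$. Split $\psi_R*\gamma^h=\kappa_1^h+\kappa_2^h$
as in the proof of Lemma \ref{split}, now with $\beta$ even, $\beta=0$ for
$|\xi_1|\le|\xi_2|$ and $\beta=1$ for $|\xi_1|\ge\lambda|\xi_2|$. Lemmas
\ref{interp} and \ref{cone} give $\|T[\kappa_1]\|_{q'\to q}\le cR^{1-3/q}$.

We drop the index $h$, and for $R/2\le\rho\le2R$ we put
\begin{gather*}
P(x,\rho)=\int_{S^1}\beta(\omega)\widehat\gamma(\rho\omega)
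e^{i\rho\omega\cdot x}d\omega,\\
\Lambda(\rho)=\int_{S^1}\beta(\omega)|\widehat\gamma(\rho\omega)|^2d\omega
=\int P(x,\rho)\,d\gamma(x).
\end{gather*}
Let $\nu_x$ be the image of $\beta(x-y)\,d\gamma(y)$ under $y\mapsto|x-y|$. We
claim that $\nu_x$ has bounded density. Let $y,\tilde y$ be points of the graph
at which $\beta(x-\cdot)\ne0$, with $y_1,\tilde y_1$ on the same side of $x_1$.
Then
\begin{align*}
\bigl||y-x|^2-|\tilde y-x|^2\bigr|&=|(y-\tilde y)\cdot(y+\tilde y-2x)|\\
&\ge(1-L)\,|y_1-\tilde y_1|\,(|y_1-x_1|+|\tilde y_1-x_1|).
\end{align*}
Hence $\bigl||y-x|-|\tilde y-x|\bigr|\ge(1-L)|y_1-\tilde y_1|/\sqrt2$, which
proves the claim.

By stationary phase,
\[
\int_{S^1}\beta(\omega)e^{i\omega\cdot z}d\omega=
\sum_\pm c_\pm\beta(z)|z|^{-1/2}e^{\pm i|z|}+O(|z|^{-3/2}),\qquad|z|\ge1/2,
\]
and therefore
\[
P(x,\rho)=\rho^{-1/2}\sum_\pm c_\pm\int_{1/R}^\infty
e^{\pm i\rho s}s^{-1/2}\,d\nu_x(s)+O(R^{-1}).
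\]
Since $\nu_x$ has bounded mass and bounded density, $\Lambda\le cR^{-1/2}$.
Moreover, Plancherel's theorem and Minkowski's inequality give
\begin{equation}\label{pinned}
\sup_x\int_{R/2}^{2R}|P(x,\rho)|^2\rho\,d\rho+
\int_{R/2}^{2R}\Lambda(\rho)^2\rho\,d\rho\le c\log R .
\end{equation}

Divide $[R/2,2R]$ into the sets $Z_0=\{\Lambda\le1/R\}$ and
$Z_i=\{2^{i-1}/R<\Lambda\le2^i/R\}$, where $i\ge1$ and $2^i\le cR^{1/2}$. By
(\ref{pinned}), $\int_{Z_i}\rho\,d\rho\le c\,4^{-i}R^2\log R$. Define
$\kappa_{2,i}$ by $\widehat{\kappa_{2,i}}=1_{Z_i}(|\xi|)\,\widehat{\kappa_2}$.
The Cauchy--Schwarz inequality and (\ref{pinned}) give
\[
|\kappa_{2,i}(x)|\le c\int_{Z_i}|P(x,\rho)|\rho\,d\rho\le c\,2^{-i}R\log R .
\]
All these bounds are uniform in $h$. Lemma \ref{interp} with $B^2=c2^i/R$ now
yields
\[
\|T[\kappa_{2,i}]\|_{q'\to q}\le c\,(2^i/R)^{3/q-1}\log R .
\]
The sum over $i$ is $O(R^{-(3/q-1)/2}\log R)$, and the theorem follows.

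\begin{remark}
The exponents are the best ones for the classes considered. Let $\Gamma$ be a
flat $d$-dimensional disc. Translation invariance forces $p\le q$, and testing
$S$ on small balls forces $n/p-m/q\le d$. Both $Y=\{(ky,k):y\in\Gamma\}$ and
$Y^{-1}$ satisfy the assumptions of Theorem \ref{main}, and they give adjoint
operators. The two conditions above and their duals define $\mathcal T_m$.
Testing $S$ also on thin neighbourhoods of $\Gamma$ forces $q\le(d+1)p$. So for
the disc all the bounds for $S$ follow by interpolation from (\ref{endpoint})
and the trivial ones. Finally, some condition on $D_x\Phi$ is needed, as
$Y=\R^2\times\{\mathrm{Id}\}\subset M_2$ shows.
\end{remark}

\begin{remark}
Inequality (\ref{endpoint}), with some finite constant, holds for the surface
measure of any bounded set covered by finitely many rotated graphs with $L<1$.
This includes all compact pieces of $\mathcal C^1$ submanifolds. On the other
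hand, (\ref{ST}) and Theorem \ref{lip}(ii) show that for $m=1$ Theorem
\ref{main} is false for Lipschitz hypersurfaces, and that Theorem \ref{small}
requires $L_n\le1$.
\end{remark}

\begin{remark}
For $n=2$, inequality (\ref{endpoint}) holds also when $L=1$, so it is valid for
all $L$-Lipschitz graphs exactly when $L\le1$. Indeed, let $y(t)=(t,\phi(t))$
and $u=|f|^{3/2}$. The functions $\alpha_\pm(t)=t\pm\phi(t)$ are nondecreasing,
and $2\,dt=d\alpha_++d\alpha_-$. The reversed Hardy--Littlewood--Sobolev
inequality $(\int_\R F^{2/3})^3\le c\iint F(s)F(t)|s-t|\,ds\,dt$ for $F\ge0$
(see \cite{DZ}) gives
\[
|Sf(g)|^3\le c\sum_\pm\iint_{D\times D}u(gy(s))\,u(gy(t))\,
|\alpha_\pm(t)-\alpha_\pm(s)|\,d\alpha_\pm(t)\,d\alpha_\pm(s).
\]
For fixed $s$, the distance $\rho=|y(t)-y(s)|$ satisfies
$2\rho^2=\sum_\pm(\alpha_\pm(t)-\alpha_\pm(s))^2$. So $\rho$ is monotone on each
side of $s$, and $|\alpha_\pm(t)-\alpha_\pm(s)|\,d\alpha_\pm(t)\le2\rho\,|d\rho|$.
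The integral of $u(gy(s))u(gy(t))$ over $M_2$ is a function $H(\rho)$ of the
distance alone, and $\int_0^\infty H(\rho)\rho\,d\rho=\|u\|_1^2/(2\pi)$. Hence
$\|Sf\|_3^3\le c|D|\|u\|_1^2$.
\end{remark}

\begin{remark}
Two questions remain open. We have not proved that Theorem \ref{small} holds for
every $L<1$. Theorem \ref{lip} gives this for the rotations of one graph, and
Theorem \ref{plane} gives it in the plane except for the endpoint. We also do
not know whether (\ref{endpoint}) holds for $L=1$ when $n\ge3$.
\end{remark}

\end{document}
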